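\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
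\newtheorem{question}[subsubsection]{Question}

\title[Analytic sets and Banach--Colmez spaces]{Intersections of arbitrary analytic sets with perfectoid Banach--Colmez spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howe and Li proved that a submanifold of $\mathbb{C}_p^n$ which meets a perfectoid Banach--Colmez space transversely, in complementary dimension, cuts out an $n$-dimensional $\Qp$-analytic manifold. We treat arbitrary analytic subsets, with no hypothesis of transversality, smoothness or dimension. The intersection is generically a manifold modeled on a Banach--Colmez space. Its dimension is at least the expected one, with equality exactly where it is transverse. We also prove a Nullstellensatz for these intersections. The results hold over every complete algebraically closed extension of $\Qp$.
\end{abstract}

\maketitle
\tableofcontents

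\section{Introduction}

Fix a complete algebraically closed extension $C$ of $\Qp$, with Fargues--Fontaine curve $\FF$ and distinguished point $\infty$. Throughout, $\mc E$ is a vector bundle on $\FF$ of rank $n\geq 1$ and degree $d$ whose slopes belong to $[0,1)$. Evaluation at $\infty$ realizes $V:=\BC(\mc E)=H^0(\FF,\mc E)$ as a closed $\Qp$-subspace of the fiber $E\cong C^n$. For a $C$-subspace $W\subseteq E$, let $\mc E_W\subseteq\mc E$ be the sheaf of sections whose value at $\infty$ lies in $W$. Its degree is $d-\codim W$, and $\BC(\mc E_W)=V\cap W$.

The main theorem of Howe and Li \cite{HL} concerns a subset $X\subseteq E$ satisfying three hypotheses. It is a $C$-analytic submanifold, it has codimension $d$, and it is \emph{transverse} at every $z\in X\cap V$, meaning $T_zX+V=E$. They conclude that $X\cap V$ is a $\Qp$-analytic manifold of dimension $n$, which settles the relativistic $p$-adic sunscreen conjecture of \cite{Howe}. We remove all three hypotheses. One must then allow singular points in the intersection, even if $X$ is smooth.

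\begin{example}
For $\mc E=\mc O(\frac12)$, the set $x_1x_2=0$ meets $V$ in two $\Qp$-planes that intersect only at $0$. For $\mc E=\mc O(\frac12)\oplus\mc O$, the smooth surface $x_3=x_1x_2$ contains the same two planes. It is transverse at their non-zero points, so its intersection with $V$ is $3$-dimensional there. As the planes span a $4$-dimensional space, the intersection is not a manifold at $0$.
\end{example}

By an \emph{analytic subset} of $E$ we mean a set that, near each of its points, is the common zero set of finitely many convergent power series.

\begin{maintheorem}\label{thmA}
Let $X\subseteq E$ be any analytic subset and put $Z=X\cap V$. There is a dense open subset $Z^\circ\subseteq Z$, containing all points of $Z$ where $X$ is smooth and transverse, which is a $\Qp$-analytic Banach submanifold of $V$ and has the following properties at each $z\in Z^\circ$.
\begin{enumerate}
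\item $T_zZ^\circ=\BC(\mc F_z)$ for a subsheaf $\mc F_z\subseteq\mc E$ with non-negative slopes.
\item $\deg\mc F_z\geq d-\codim_zX$.
\item The following are equivalent: equality holds in \textup{(2)}; $\mc F_z$ has rank $n$; $X$ is smooth and transverse at $z$. In this case $\mc F_z=\mc E_{T_zX}$.
\end{enumerate}
If $C=\mathbb{C}_p$, then all of $Z$ is a countable union of $\Qp$-analytic Banach submanifolds.
\end{maintheorem}

\begin{remark}
The degree of $\mc F_z$ is the $C$-dimension of the Banach--Colmez space $\BC(\mc F_z)$, so (2) is the usual lower bound for the dimension of an intersection. When the degree is zero, $Z^\circ$ is a $\Qp$-analytic manifold of dimension $\rk\mc F_z$ near $z$. Part (3) has no classical counterpart. Two plane curves can be tangent at an isolated common point, whereas here \emph{an intersection of the expected dimension is automatically generically transverse}.
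\end{remark}

The proof requires the following Nullstellensatz. We write $E^\an$ for the Berkovich affine space, and use a subscript for extension of the field $C$.

\begin{maintheorem}\label{thmB}
Let $X$ be a Zariski closed subspace of an open subset of $E^\an$. If $X(C')\cap V_{C'}\neq\emptyset$ for some complete algebraically closed extension $C'/C$, then $X(C)\cap V\neq\emptyset$.
\end{maintheorem}

Since the open subset may be shrunk, this says that classical points are dense in the intersection. It is not formal: Gleason \cite{Gleason} showed that the Nullstellensatz for perfectoid Tate algebras fails over $\mathbb{C}_p$.

\begin{maincorollary}\label{corC}\leavevmode
\begin{enumerate}
\item Suppose $X$ has pure codimension $d$ and $X\cap V$ is locally compact. Then the points where $X$ is smooth and transverse form a dense open subset of $X\cap V$, which is a $\Qp$-analytic manifold of dimension $n$.
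\item Let $\mc E=\mc O(\frac1n)$ with $n\geq2$. Let $F$ be any non-zero power series with $F(0)=0$, converging on a closed ball $B\subseteq E$ around $0$. The zero set of $F$ in $B\cap V$ is homeomorphic to $\Zp^n$, has a dense open subset that is a $\Qp$-analytic manifold of dimension $n$, and does not grow when $C$ is enlarged.
\end{enumerate}
\end{maincorollary}

Part (2) is the sunscreen conjecture without its hypothesis on the gradient of $F$. The introduction of \cite{HL} asks whether the intersection of $\BC(\mc O(\frac1n))$ with a smooth hypersurface can grow with $C$. It cannot, by Lemma \ref{lem.rigid}.

\begin{question}
Is $Z$ locally a \emph{finite} union of submanifolds? We do not prove this. Our arguments give no local finiteness for $Z\setminus Z^\circ$.
\end{question}

\subsection{Proofs}

\subsubsection{Generic smoothness}
We replace the equations of $X$ by those of its jets until the system becomes regular. This adapts the deflation method of numerical algebraic geometry \cite{LVZ,HW}. In our infinite-dimensional setting, it terminates because Colmez's Dimension takes values in a well-ordered set. We identify the tangent spaces by a gluing argument modeled on the deformation theory of free rational curves \cite{Kollar}.

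\subsubsection{The Nullstellensatz}
Over $C'$, the positive-slope parts of the tangent spaces integrate to leaves. These are algebraic, by Bost's slope method \cite{Bost}. Newton's method, in the form for exact complexes found in \cite{Hamilton}, then produces points over the field of definition of a leaf. A perturbation argument shows that this field is $C$.

\subsubsection{The dimension inequality}
The essential step is to show that a compact intersection in codimension $d$ has box dimension at least $n$. We compare a lower bound for a degree with a B\'ezout inequality that holds on average over a lattice. Average B\'ezout estimates go back to Carlson \cite{Carlson} in complex analysis, and we prove ours by an interpolation argument in the spirit of \cite{BP}.

\subsection{Outline}
After the preliminaries of \S\ref{s.prelim}, we prove generic smoothness in \S\ref{s.generic} and Theorem \ref{thmB} in \S\ref{s.null}. In \S\ref{s.dim} we prove the dimension inequality and deduce Theorem \ref{thmA} and Corollary \ref{corC}.

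\section{Preliminaries}\label{s.prelim}

\subsection{Banach manifolds}
Banach spaces and manifolds are over $\Qp$, as in \cite{Bourbaki} and \cite[\S3.2]{HL}. Every closed subspace of a Banach space is complemented \cite[Proposition 10.5]{Schneider}. Let $A:B_1\to B_2$ be an operator with kernel $T$ and closed image $I$, and fix a complement $I'$ of $I$.

\subsubsection{}\label{sss.linear}
For $A'$ near $A$, the space $A'^{-1}(I')\supseteq\ker A'$ has the form $(1+u)T$. Here $u:T\to B_1$ depends analytically on $A'$ and vanishes for $A'=A$.

\subsubsection{}\label{sss.normal}
Suppose $f$ is analytic near $z\in B_1$, with $f(z)=0$ and $df_z=A$. Let $\lambda:B_1\to T$ be a projection. By the inverse function theorem, $x=\lambda(v-z)$ and the $I$-component $y$ of $f(v)$ are coordinates near $z$. In these coordinates $f=(y,\kappa(x,y))$. If the image of $df_v$ meets $I'$ trivially for all $v$ near $z$, then $\kappa$ is independent of $x$. In that case $f$ is locally a submersion onto a submanifold with tangent space $I$ at $0$.

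\subsection{Banach--Colmez spaces}
We use the following results of Colmez \cite[Th\'eor\`eme 0.4]{Colmez02}, \cite[Lemme 2.6]{Colmez08}, which are collected in \cite[\S2]{Niziol}.

Banach--Colmez spaces form an abelian category. Taking $C$-points is exact and faithful, so morphisms have closed image. There is an additive invariant $\Dim=(\dim,\mathrm{ht})\in\mathbb N\times\mathbb Z$. It equals $(1,0)$ on $C$ and $(\deg\mc G,\rk\mc G)$ on $\BC(\mc G)$ when $\mc G$ has non-negative slopes. The objects with $\dim=0$ are the finite-dimensional $\Qp$-vector spaces, and $\mathrm{ht}$ is their $\Qp$-dimension. Subobjects of $C^m$ have $\mathrm{ht}\geq0$.

We call the $C$-points of a subobject of $C^m$ a \emph{BC subspace}. The Dimensions of BC subspaces lie in $\mathbb N^2$, which we order lexicographically. A proper inclusion strictly increases $\Dim$. In particular, the only BC subspace of $C^m$ with $\dim=m$ is $C^m$.

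A bundle $\mc G$ has non-negative slopes if and only if $H^1(\mc G)=0$. This property is inherited from any subsheaf of full rank. Such a bundle is globally generated, since the subsheaf generated by its sections gives the same Dimension, hence has the same rank and degree.

\begin{lemma}\label{lem.dim}
Let $T\subseteq C^m$ be a BC subspace with $\Dim T=(a,b)$.
\begin{enumerate}
\item Some coordinate projection $\pi:C^m\to C^a$ maps $T$ onto $C^a$ with $b$-dimensional kernel.
\item If $u:T\to C^m$ is a small enough operator and $T'\subseteq(1+u)T$ is a BC subspace, then $\Dim T'\leq\Dim T$. Equality holds if and only if $T'=(1+u)T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a>0$, some coordinate has infinite-dimensional image on $T$, and so is surjective. Induction on $a$, applied to its kernel, gives (1). For small $u$, the map $\pi$ still sends $(1+u)T$ onto $C^a$ with $b$-dimensional kernel. Part (2) then follows from
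\[\Dim T'=\Dim\pi(T')+(0,\dim_{\Qp}(T'\cap\ker\pi)).\qedhere\]
\end{proof}

Let $A_z:E\to C^m$ be a continuous family of $C$-linear maps. By \S\ref{sss.linear} and the lemma, $\Dim(V\cap\ker A_z)$ is upper semicontinuous in $z$. It is therefore constant on the non-empty open set where it is minimal.

\begin{lemma}\label{lem.gcd}
Let $P:S\to\BC(\mc O(m))^N$ be a nowhere zero analytic map on a manifold $S$. Let $j(z)$ be the degree of the subsheaf of $\mc O(m)$ generated by the components of $P(z)$. Then $j$ is lower semicontinuous. If $j$ is constant, there is locally an analytic map $w:S\to\BC(\mc O(j))^N$ such that $w(z)$ is generically proportional to $P(z)$ and its components have no common zero.
\end{lemma}

\begin{proof}
The operator $w\mapsto w\wedge P(z)$ on $\BC(\mc O(i))^N$ has closed image, and its kernel is isomorphic to $\BC(\mc O(i-j(z)))$. This kernel is zero for $i<j(z)$ and a line for $i=j(z)$. Apply \S\ref{sss.linear}.
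\end{proof}

\subsection{Changing the field}
The letters $k,L,\Omega$ denote complete algebraically closed extensions of $C$, and fields are ``generated'' in this category. Slopes are unchanged by extension of the field.

\subsubsection{}\label{sss.W0}
By Lemma \ref{lem.dim}(1), we can fix a $C$-subspace $W_0\subseteq E$ of dimension $e:=n-d\geq1$ with $W_0+V=E$. The bundle $\mc E_{W_0}$ has degree $0$ and no $H^1$, so it is trivial. Hence $Q:=V\cap W_0$ is isomorphic to $\Qp^n$ and spans $W_0$ over $C$. For every $L$ we have $E_L/V_L=W_{0,L}/Q$. It follows that $V_L\cap E_k=V_k$ for $k\subseteq L$.

\begin{lemma}\label{lem.perturb}
Let $k\subseteq L$ be generated over $k_0$ by an element $h\notin k_0$. Let $F\subseteq k$ be finite and $\epsilon>0$. For every small enough $\delta\in L$, there is an isometric $k_0$-embedding $\sigma:k\to L$ with $\sigma(h)=h+\delta$ and $|\sigma(x)-x|<\epsilon$ for all $x\in F$.
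\end{lemma}

\begin{proof}
If $|\delta|<\dist(h,k_0)$, then $h\mapsto h+\delta$ preserves the absolute values of linear polynomials. So it defines an isometric embedding of the completion of $k_0(h)$. These embeddings tend pointwise to the inclusion as $\delta\to0$. Approximate $F$ inside a finite extension of this completion, and send a primitive element to a nearby root of its perturbed minimal polynomial. Then extend to $k$.
\end{proof}

\begin{lemma}\label{lem.rigid}
Let $X\subseteq E_k^\an$ be any subset, and let $X(L)\subseteq E_L$ be its preimage. If $X(L)\cap V_L$ is locally compact at $z$, then $z\in V_k$.
\end{lemma}

\begin{proof}
Suppose not. The field generated over $k$ by the coordinates of $z$ is then generated, over some subfield $k_0\supseteq k$, by one coordinate $h\notin k_0$. By \S\ref{sss.W0}, the section $z$ is defined over this field. The conjugates $\sigma(z)$ from Lemma \ref{lem.perturb} lie in $X(L)\cap V_L$. They show that this coordinate maps every neighborhood of $z$ onto a set containing a ball of $L$. Such a set is not compact.
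\end{proof}

\subsubsection{}
Let $\mc U$ be an ultrafilter on a set $J$. We always assume that some family of positive real numbers tends to $0$ along $\mc U$, and ``almost all'' refers to $\mc U$. For a Banach space $B$, let $B^{\mc U}$ be the space of bounded families modulo those tending to $0$. We call the class of a family its \emph{limit}.

The ring $L^{\mc U}$ is again a complete algebraically closed field. By model completeness of algebraically closed valued fields, every extension $\Omega/k$ embeds over $k$ in some $k^{\mc U}$.

\begin{lemma}\label{lem.ultra}
If $\mc G$ is a bundle on $\FF_L$ with non-negative slopes, then $\BC(\mc G)^{\mc U}=\BC(\mc G)_{L^{\mc U}}$. This identification is compatible with morphisms, products of sections and evaluation at $\infty$.
\end{lemma}

\begin{proof}
The algebra $\ell^\infty(J,L)$ defines a strictly totally disconnected perfectoid space $S$. Thus $H^0(\FF_S,\mc O)=\ell^\infty(J,\Qp)$ and $H^1(\FF_S,\mc O)=0$ by \cite[Proposition II.2.5]{FS}.

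If $\deg\mc G>0$, the image of $\BC(\mc G)$ in the fiber at $\infty$ is infinite-dimensional. Some linear form on the fiber is therefore surjective on it. This gives an exact sequence $0\to\mc G'\to\mc G\to\infty_*L\to0$ in which $\mc G'$ has non-negative slopes. Induction on the degree shows that $H^1(\FF_S,\mc G)=0$ and that restriction to the points of $J$ is an isomorphism $H^0(\FF_S,\mc G)\to\ell^\infty(J,\BC(\mc G))$.

Restriction to the point $\mc U$ of $S$ is continuous and kills families that vanish for almost all indices. It therefore induces a map $\BC(\mc G)^{\mc U}\to\BC(\mc G)_{L^{\mc U}}$. This map is bijective by the same induction.
\end{proof}

\section{Generic smoothness}\label{s.generic}

Let $\phi:U\to C^m$ be $C$-analytic on an open set $U\subseteq E$. Put
\[Z(\phi)=V\cap\phi^{-1}(0),\qquad T_z(\phi)=V\cap\ker d\phi_z.\]
We call $z\in Z(\phi)$ \emph{regular} if, near $z$, the set $Z(\phi)$ is a submanifold whose tangent spaces are the $T_{z'}(\phi)$.

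\subsection{Deflation}
For $l\geq 2$, the \emph{prolongation} $\phi^{[l]}:U\times E^{l-1}\to C^{ml}$ sends $(v_0,\dots,v_{l-1})$ to the coefficients of $\phi(\sum v_i\tau^i)$ modulo $\tau^l$. It is a system of the same kind, for the bundle $\mc E^{\oplus l}$. An \emph{iterated prolongation} $\phi'$ is obtained by repeating this zero or more times. It comes with a space $V'$ and a linear projection $\pr:V'\to V$ that sends $Z(\phi')$ into $Z(\phi)$.

\begin{proposition}\label{prop.deflate}
Let $\Sigma\subseteq Z(\phi)$ be any non-empty subset.
\begin{enumerate}
\item Some iterated prolongation of $\phi$ has a regular point.
\item Some submanifold of $V$ contained in $Z(\phi)$ contains a non-empty relatively open subset of $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define a \emph{lift} to be an iterated prolongation $\phi'$, a non-empty set $\Sigma'\subseteq Z(\phi')$ and an operator $\rho:V'\to F$ to a Banach space, such that:
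\begin{enumerate}
\item[(a)] $(\pr,\rho)$ is a homeomorphism from $\Sigma'$ onto an open subset of $\Sigma\times F$;
\item[(b)] for $z\in\Sigma'$, the map $\rho$ sends $N_z:=T_z(\phi')\cap\ker\pr$ isomorphically onto $F$, and every vector of $N_z$ is the velocity at $z$ of an analytic arc in $\Sigma'$.
\end{enumerate}
For example, $(\phi,\Sigma,0)$ is a lift. A lift remains one when $\Sigma'$ is replaced by a non-empty open subset. So we can make $\Dim T_z(\phi')$ and $\Dim N_z$ constant on $\Sigma'$. Among all lifts with this property, choose one for which $\Dim\pr(T_z(\phi'))$ is minimal.

Fix $z_0\in\Sigma'$ and put $T=T_{z_0}(\phi')$. Apply \S\ref{sss.normal} to $\phi'|_{V'}$. Parametrize the submanifold $y=0$ by a map $\psi$ on a neighborhood of $0$ in $T$, so that $\lambda(\psi(x)-z_0)=x$. Put $\kappa=\phi'\circ\psi$. Near $z_0$ we have
\[Z(\phi')=\psi(\kappa^{-1}(0)),\qquad T_{\psi(x)}(\phi')=d\psi_x(\ker d\kappa_x).\]
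Since the Dimension is constant, Lemma \ref{lem.dim}(2) gives $d\kappa_x=0$ on $\Sigma_0:=\psi^{-1}(\Sigma')$, after shrinking the neighborhood.

We claim that $\kappa$ vanishes near $0$. If not, it has a finite minimal order of vanishing $l\geq2$ on $\Sigma_0$. The map $(x_i)\mapsto\psi(\sum x_i\tau^i)\bmod\tau^l$ identifies the zeros of $\phi'^{[l]}$ above $\psi(\Sigma_0)$, and their tangent spaces, with those of $\kappa^{[l]}$. Every point $\gamma=(x_0,\dots,x_{l-1})$ of $\Sigma_0\times T^{l-1}$ is a zero of $\kappa^{[l]}$, and Taylor expansion gives
\[
T_\gamma(\phi'^{[l]})=\{(\xi_0,\dots,\xi_{l-1})\in T^l \mid D^l\kappa_{x_0}(x_1,\dots,x_1,\xi_0)=0\}.
\]
Let $\Sigma''$ be the non-empty open subset of $\Sigma_0\times T^{l-1}$ where $D^l\kappa_{x_0}(x_1,\dots,x_1)\neq0$. Put $\rho'(v_0,\dots,v_{l-1})=(\rho v_0,\lambda v_1,\dots,\lambda v_{l-1})$. Then (a) holds for $(\phi'^{[l]},\Sigma'',\rho')$.

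Let $\gamma\in\Sigma''$ and $z=\psi(x_0)$. If $d\psi_{x_0}(\xi_0)\in N_z$, then $\xi_0$ is the velocity of an arc in $\Sigma_0$. So, for any $\xi_1,\dots,\xi_{l-1}$, the vector $(\xi_0,\dots,\xi_{l-1})$ is the velocity of an arc in $\Sigma''$. This proves (b). It also shows that the image of $T_\gamma(\phi'^{[l]})$ in $T_z(\phi')$ contains $N_z$. That image does not contain $d\psi_{x_0}(x_1)$, so
\[\pr(T_\gamma(\phi'^{[l]}))\subsetneq\pr(T_z(\phi')).\]
After shrinking $\Sigma''$, this contradicts minimality. The claim follows, and $z_0$ is regular.

By (b), the slice $Z(\phi')\cap\rho^{-1}(\rho z_0)$ is a manifold near $z_0$, with tangent space complementary to $N_{z_0}$ in $T$. The projection $\pr$ maps this tangent space isomorphically onto the closed subspace $\pr(T)$. Hence $\pr$ embeds a neighborhood of $z_0$ in the slice as a submanifold contained in $Z(\phi)$. By (a), the image contains a neighborhood of $\pr(z_0)$ in $\Sigma$.
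\end{proof}

\subsection{Tangent spaces}

\begin{proposition}\label{prop.tangent}
Let $S$ be an open subset of $Z(\phi)$ that is a submanifold of $V$. Let $\mc F_z\subseteq\mc E$ be the subsheaf generated by $T_zS$. If $\rk\mc F_z$ attains its maximum over $S$ at $z$, then $T_zS=\BC(\mc F_z)$.
\end{proposition}

\begin{proof}
Write $\mc F=\mc F_z$ and $b=\rk\mc F$. Being globally generated, $\mc F$ has $H^1(\mc F)=0$. Choose a convergent power series $\gamma:\Zp^r\to S$ with $\gamma(0)=z$ such that $d\gamma_0:\mc O^r\to\mc F$ is surjective. The identities $\phi\circ\gamma=0$ and $\wedge^{b+1}d\gamma=0$ hold for $q\in\Zp^r$, so they are identities of power series.

Cover the adic curve $\FF$ by the images $U_1,U_2$ of two closed annuli that meet in a union $U_{12}$ of two circles. Choose the circles to avoid the support of the torsion of $\mc E/\mc F$. For each of these three affinoids $U_\bullet$, substituting functions for $q$ gives an analytic map $\gamma_\bullet$ from a neighborhood of $0$ in $\mc O(U_\bullet)^r$ to $\mc E(U_\bullet)$. Its derivative at $0$ has image $\mc F(U_\bullet)$.

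Over $U_{12}$ we can write $\mc E=\mc F\oplus\mc F'$. For $a$ near $0$, the $\mc F$-component of the $\mc O(U_{12})$-linear map $d\gamma_a$ is surjective. Its minors of size $b+1$ vanish, so its image meets $\mc F'(U_{12})$ trivially. By \S\ref{sss.normal}, $\gamma_{12}$ is locally a submersion onto a manifold $N$ with tangent space $\mc F(U_{12})$.

The map $(\gamma_1,\gamma_2)$ to $N\times N$ is transverse to the diagonal at $0$, because $H^1(\mc F)=0$. Hence the pairs $(a_1,a_2)$ for which $\gamma_1(a_1)$ and $\gamma_2(a_2)$ agree on $U_{12}$ form a manifold near $0$. Gluing maps this manifold analytically to $V$, and the derivative at $0$ has image $\BC(\mc F)$. The glued section has value $\gamma(a_i(\infty))$ at $\infty$ for $i=1$ or $2$, so it is a zero of $\phi$. The map therefore lands in $S$ near $0$, and $\BC(\mc F)\subseteq T_zS$. The reverse inclusion is clear.
\end{proof}

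\section{The Nullstellensatz}\label{s.null}

Let $X$ be as in Theorem \ref{thmB}, and write $\Omega=C'$. After shrinking, $X$ is the zero locus of an analytic map $\phi$ defined over $C$. Prolongations of $\phi$ are defined over $C$ on Berkovich open sets, and their $C$-points project to $C$-points of $X\cap V$. By Proposition \ref{prop.deflate}(1), applied over $\Omega$, we may therefore assume that $Z(\phi)_\Omega$ has a non-empty open set $S$ of regular points.

For $z\in S$ we have $T_zS=\BC(\mc F_z)$, where $\mc F_z$ is the non-negative slope part of $\mc E_{\ker d\phi_z}$. Shrink $S$ so that the rank and the degree $a$ of $\mc F_z$ are constant. By Lemma \ref{lem.dim}, we may also assume that one coordinate projection $\pi$ maps every $T_zS$ onto $\Omega^a$ with finite-dimensional kernel. Then $\pi$ is already surjective on $\BC(\mc F_z^{>0})$, which has finite codimension. The slopes of $\mc F_z^{>0}$ are at least $1/n$.

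\subsection{Algebraic leaves}
In this subsection all bundles are on $\FF_\Omega$.

\begin{lemma}\label{lem.leaf}
There is a convergent power series $\gamma:\Zp^r\to S$ such that, for every $q$, the map $d\gamma_q:\mc O^r\to\mc E$ has image $\mc F^{>0}_{\gamma(q)}$. The rank $b$ of this image is independent of $q$.
\end{lemma}

\begin{proof}
Consider an analytic family of points $z(x)\in S$, with analytically varying tangent vectors $e_1(x),\dots,e_r(x)$ that generate $\mc F_{z(x)}$ for one value of $x$. They also generate it for nearby $x$. Indeed, the rank of the generated sheaf is lower semicontinuous. So is its degree, by Lemma \ref{lem.gcd} applied to the maximal non-zero minors.

Let $\mc K_x$ be the kernel of $\mc O^r\to\mc F_{z(x)}$. Cramer's rule gives, locally in $x$, sections $\xi_j(x)\in\BC(\mc O(m))^r$ that depend analytically on $x$ and generically span $\mc K_x(m)$. Let $D_x\subseteq\Qp^r$ be the span of the vectors $\ell(\xi_j(x))$, where $\ell$ runs over continuous functionals on $\BC(\mc O(m))$. The annihilator of $D_x$ is $\Hom(\mc F_{z(x)},\mc O)$, so $D_x\otimes\mc O$ is the preimage of $\mc F^{>0}_{z(x)}$.

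Taking the family to be an open subset of $S$, we see that $\dim\Hom(\mc F_z,\mc O)$ is upper semicontinuous. Shrink $S$ to make it constant. Then $\rk\mc F_z^{>0}$ is constant, and $D$ is an analytic subbundle in every such family.

Now take an analytic map $\gamma$ from an open subset of $\Qp^r$ to $S$ whose partial derivatives generate $\mc F_{\gamma(q)}$. It suffices to show that the distribution $D$ is involutive, since we can then restrict $\gamma$ to a leaf. Fix $q$ and write $\mc F=\mc F_{\gamma(q)}$. For semistable bundles with $\mu(\mc F_1)<\mu(\mc F_2)$, the theorem of \cite[Theorem 1.1.2]{Ext} realizes as an extension of $\mc F_2$ by $\mc F_1$ every bundle whose polygon lies below that of $\mc F_1\oplus\mc F_2$ with the same endpoints. Applied to the summands of $\mc F$, it gives an exact sequence
\[0\to\mc O(-\tfrac1{n+1})^{a}\to\mc O^{r'}\to\mc F\to0.\]
Add $r'$ parameters to $\gamma$ in the directions of these sections. The annihilator of the new distribution restricts isomorphically to that of the old one, so it suffices to check involutivity at $q$ for the enlarged family. The new $\mc K_q$ is an extension of a trivial bundle by $\mc O(-\frac1{n+1})^a$. Its slopes are therefore greater than $-1/n$.

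Let $\omega$ be an analytic $1$-form annihilating $D$. The vector fields $\xi_j$ kill $\gamma$, hence so do their brackets. Thus $d\omega(\xi_i,\xi_j)=-\omega([\xi_i,\xi_j])=0$. So $d\omega_q$, extended $\mc O$-bilinearly, induces a map $\mc K_q\otimes\mc F^{>0}\to\mc O$. This map vanishes because its source has positive slopes. Then $d\omega_q$ induces a map $\mc F^{>0}\otimes\mc F^{>0}\to\mc O$, which vanishes for the same reason. Hence $d\omega_q$ is zero on $D_q$, as required.
\end{proof}

We now regard $\FF_\Omega$ as a scheme. Let $\mc Y$ be the closed subscheme of the total space of $\mc E$ defined by the kernel of $\gamma^*:\Sym\mc E^\vee\to\mc O[[q]]$. It is integral and flat over the curve. It is the Zariski closure of the sections $\gamma(q)$, for $q$ in any non-empty open set.

\begin{lemma}\label{lem.alg}
The generic fiber of $\mc Y$ has dimension at most $b$.
\end{lemma}

\begin{proof}
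Let $\mc R_m$ be the image under $\gamma^*$ of the polynomials of degree at most $m$. These form a bundle with slopes at least $-m$, so $\deg\mc R_m\geq-m\rk\mc R_m$. Filter $\mc R_m$ by the order of vanishing at $q=0$, and let $r_j$ be the rank of the $j$th graded piece.

Since $d\gamma_q$ has constant rank, Cramer's rule gives vector fields that kill $\gamma$ and generically span $\ker d\gamma_0$ at $q=0$. They kill $\mc R_m$, so the leading forms of its sections are invariant under $\ker d\gamma_0$. The $j$th graded piece is therefore a subsheaf of $\Sym^j(\mc F_{\gamma(0)}^{>0})^\vee$, and has degree at most $-jr_j/n$.

It follows that $\sum jr_j\leq nm\sum r_j$. At least half of the rank then comes from $j\leq2nm$. Thus $\rk\mc R_m\leq2\binom{2nm+b}{b}=O(m^b)$.
\end{proof}

\subsubsection{The field of definition}\label{sss.field}
Trivialize $\mc E$ at the generic point of $\FF_C$, and take a reduced Gr\"obner basis for the ideal of the generic fiber of $\mc Y$. Write each non-zero coefficient in lowest terms, as a scalar times a quotient of products of sections $t\in\BC(\mc O(1))_\Omega$. These sections are unique up to order and $\Qp^\times$ \cite[Th\'eor\`eme 6.2.1]{FF}. By the fundamental exact sequence, $t$ is defined over a subfield exactly when $t(\infty)$ lies in it.

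Let $k\subseteq\Omega$ be generated over $C$ by the finitely many values $t(\infty)$. Then $\mc Y$ descends to a scheme $\mc Y_k$ over $\FF_k$. Moreover, if $L\supseteq k$ and $\mc Y_L$ is defined over a subfield $k'\subseteq L$, then $k\subseteq k'$.

\subsection{Points on a leaf}

\begin{lemma}\label{lem.newton}
The following holds for all $q$ in some non-empty open subset of $\Zp^r$. Let $L/k$ be an extension and $\Omega\subseteq L^{\mc U}$ an embedding over $k$. Let $y_i\in L^a$ be a family with limit $\pi(\gamma(q))$. Then, for almost all $i$, there are $z_i\in Z(\phi)_L$ that are sections of $\mc Y_L$, with $\pi(z_i)=y_i$ and limit $\gamma(q)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a smooth model.}
The scheme $\mc Y_k$ is excellent of characteristic zero, so it has a regular blow-up $\widetilde{\mc Y}$ \cite{Temkin}. This is the closure of the graph of a rational map $[P_1:\dots:P_N]$, where the $P_i$ are polynomial maps from $\mc E$ to some $\mc O(m)$. Apply Lemma \ref{lem.gcd} to $P(\gamma(q))$. On a non-empty open set of parameters, we obtain an analytic $w(q)\in\BC(\mc O(j))^N_\Omega$, without common zeros, such that $(\gamma(q),[w(q)])$ is a section of $\widetilde{\mc Y}_\Omega$.

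The morphism $\FF_\Omega\to\FF_k$ is regular, because uniformizers pull back to uniformizers and all residue characteristics are zero. So $\widetilde{\mc Y}_\Omega$ is regular. Its sections therefore lie in the smooth locus over the curve \cite[Proposition 3.1/2]{BLR}.

Let $\mc W$ be the affine cone over $\widetilde{\mc Y}$ in the total space of $\mc G:=\mc E\oplus\mc O(j)^N$. For $u\in\Zp^\times$, the sections $s(q,u)=(\gamma(q),uw(q))$ lie in the smooth locus of $\mc W$. Its relative dimension is at most $b+1$, by Lemma \ref{lem.alg}.

In the smooth locus of the fiber $\mc W_\infty^\an$, consider the reduced preimage of $X_k$ and its iterated singular loci. Take the last of these that contains all the points $s(q,u)(\infty)$. For a non-empty open set of parameters, these points lie in its smooth locus $X'$. Fix $s=s(q,u)$ with parameters in this set. Near the Berkovich point of $s(\infty)$, the subspace $X'$ is cut out by functions $g=(g_1,\dots,g_c)$ with independent differentials on $\mc W_\infty^\an$. We extend them to $k$-analytic functions near this point in the fiber of $\mc G$.

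\emph{Step 2: an exact complex.}
Let $\mc T$ be the pullback by $s$ of the relative tangent bundle of $\mc W$. Let $\mc H\subseteq\mc T$ be generated by the partial derivatives of $s(q,u)$. It surjects onto $\mc F_{\gamma(q)}^{>0}$, and the kernel contains the saturated line $\mc O\cdot w(q)$. As $\rk\mc T\leq b+1$, the sheaf $\mc H$ has full rank and the kernel is this trivial line.

Consequently $\pi$ maps $\BC(\mc H)$ onto $\Omega^a$, and the kernel of $\pi:\mc H\to\infty_*\Omega^a$ has no $H^1$. Also $dg$ kills $\mc H$. So $(dg,\pi):\mc T\to\infty_*\Omega^{c+a}$ is surjective, and its kernel $\mc T_0$ has non-negative slopes.

Choose a polynomial map $G:\mc G\to\mc O(m')^M$ over $k$ whose components generate the ideal of $\mc W$. Choose a polynomial matrix $R$ whose rows generate the relations among these components. Thus $R(v)G(v)=0$ for all $v$. Since $\mc W$ is smooth along $s$, the sequence
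\[
0\to\mc T_0\to\mc G\xrightarrow{(dG,dg,\pi)}\mc O(m')^M\oplus\infty_*\Omega^{c+a}\xrightarrow{(R(s),0)}\mc O(m'')^{M'}
\]
is exact. As $\mc T_0$ has non-negative slopes, it remains exact on global sections over $L^{\mc U}$.

\emph{Step 3: Newton's method.}
By Lemma \ref{lem.ultra}, choose $s_i\in\BC(\mc G)_L$ with limit $s$. Put
\[\Phi_i(v)=\bigl(G(v),\ g(v(\infty)),\ \pi(v)-y_i\bigr),\]
and let $R(v)$ act by zero on the last two components. There is $\rho>0$ such that, for almost all $i$, the map $\Phi_i$ is analytic on the ball of radius $\rho$ about $s_i$, with bounds independent of $i$. We have $\Phi_i(s_i)\to0$. The operators $A_i=d\Phi_i(s_i)$ and $R(s_i)$ have as limits the last two maps of Step 2.

By the open mapping theorem, there is $c_0$ such that each non-zero $\beta\in\ker R(s)$ has a preimage of norm less than $c_0|\beta|$. We deduce that there is $\epsilon>0$ such that, for almost all $i$,
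\[
|R(s_i)\beta|\leq\epsilon|\beta|\quad\Longrightarrow\quad |\beta-A_i\alpha|\leq\tfrac12|\beta|\ \text{ for some }|\alpha|\leq c_0|\beta|.
\]
Otherwise we could choose counterexamples with $|p|<|\beta_i|\leq1$ and $R(s_i)\beta_i\to0$. Lifting a preimage of their limit would give a contradiction.

Shrink $\rho$ so that, for $|v-s_i|\leq\rho$ and $|\alpha|\leq\rho$, we have
\[\|R(v)-R(s_i)\|\leq\epsilon,\qquad|\Phi_i(v-\alpha)-\Phi_i(v)+A_i\alpha|\leq|\alpha|/(2c_0).\]
Since $R(v)\Phi_i(v)=0$, the implication applies to $\beta=\Phi_i(v)$. If $c_0|\beta|\leq\rho$, it yields $|\Phi_i(v-\alpha)|\leq\frac12|\Phi_i(v)|$. Iterating from $s_i$ gives a zero of $\Phi_i$ within $c_0|\Phi_i(s_i)|$ of $s_i$. Its $\mc E$-component is the required $z_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Embed $\Omega$ in an ultrapower $k^{\mc U}$. If $k=C$, Lemma \ref{lem.newton} with $L=C$ produces a $C$-point. We show that $k\neq C$ is impossible.

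If $k\neq C$, then $k$ is generated over a subfield $k_0\supseteq C$ by one element $h\notin k_0$. Let $L/k$ contain a unit $\eta$ whose residue is transcendental over the residue field of $k$.

Choose $m$ so that the ideal of the generic fiber of $\mc Y$ is generated in degrees at most $m$. Put $N=\rk\mc R_m$. By Zariski density, there are $q_1,\dots,q_N$ as in Lemma \ref{lem.newton} such that evaluation at the $\gamma(q_l)$ is injective on $\mc R_m$. Write $\pi(\gamma(q_l))$ as the limit of a family $y_{l,i}\in k^a$.

Lemma \ref{lem.perturb} gives $k_0$-embeddings $\sigma_i:k\to L$ with $\sigma_i(h)=h+p^{n_i}\eta$ for suitable integers $n_i$, and with $\sigma_i(y_{l,i})-y_{l,i}\to0$. Lemma \ref{lem.newton} then gives sections $z_{l,i}\in Z(\phi)_L$ of $\mc Y_L$ with $\pi(z_{l,i})=\sigma_i(y_{l,i})$ and limit $\gamma(q_l)$. For almost all $i$, the following two statements hold.
\begin{enumerate}
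\item Evaluation at $z_{1,i},\dots,z_{N,i}$ is injective on $\mc R_m$. Indeed, this is the non-vanishing of a determinant whose limit is non-zero.
\item Each $T_{z_{l,i}}(\phi)\cap\ker\pi$ is finite-dimensional. Otherwise, limits of almost orthonormal vectors would make $T_{\gamma(q_l)}(\phi)\cap\ker\pi$ infinite-dimensional over $L^{\mc U}$. But this is the space of sections of a bundle with no positive slopes.
\end{enumerate}

Fix such an $i$. By (2) and \S\ref{sss.normal}, the solution set in $V_L$ of $\phi=0$ and $\pi=\sigma_i(y_{l,i})$ is locally compact at $z_{l,i}$. These equations are defined over $\sigma_i(k)$, so Lemma \ref{lem.rigid} gives $z_{l,i}\in V_{\sigma_i(k)}$. By (1), the polynomials of degree at most $m$ that vanish at these sections are exactly those that vanish on $\mc Y_L$. Hence $\mc Y_L$ is defined over $\sigma_i(k)$.

By \S\ref{sss.field}, $\sigma_i(k)$ contains $k$, and so it contains $\eta$. Its residual transcendence degree over $k_0$ then exceeds that of $k$, which is at most $1$. This is absurd, since $\sigma_i(k)$ and $k$ are isomorphic over $k_0$. \qed

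\section{The dimension inequality}\label{s.dim}

We keep the notation $W_0$, $Q$ and $e=n-d$ of \S\ref{sss.W0}. Fix a norm on $E$ with unit ball $B\cong\mc O_C^n$. By the open mapping theorem, there is a closed ball $D\subseteq W_0$ about $0$ such that $B\subseteq V+D$. Put $\Lambda=Q\cap D$, and normalize the Haar measure on $Q$ by $\vol(\Lambda)=1$.

\subsection{An average B\'ezout inequality}

\begin{lemma}\label{lem.bezout}
There is a constant $\kappa$, depending only on $\Lambda\subseteq D$, with the following property. Let $Y$ be a reduced affinoid of pure dimension $e$. Let $\varpi:Y\to\mathbb B^e$ be a finite map to the unit polydisc, of generic degree $N$, and let $g:Y\to D$ be analytic. Let $\nu(\lambda)$ be the number of $y\in Y(C)$ with $|\varpi(y)|\leq|p|$ and $g(y)=\lambda$ at which $g$ is \'etale. Then
\[\int_\Lambda\nu(\lambda)\,d\lambda\leq\kappa N.\]
\end{lemma}

\begin{proof}
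Choose a $C$-basis of $W_0$ inside $\Lambda$, and $s\geq0$ with $D\subseteq p^{-s}\mc O_C^e$. By averaging over translates, it suffices to bound the integral over $\Zp^e$, with its probability measure. This integral is the volume of
\[S=\{y\in Y(C)\mid |\varpi(y)|\leq|p|,\ g(y)\in\Zp^e,\ g\text{ \'etale at }y\},\]
for the measure pulled back by the local homeomorphism $g:S\to\Zp^e$.

Let $A=\mc O(\mathbb B^e)$, and let $b_1,\dots,b_N\in\mc O(Y)^\circ$ be a basis over the fraction field of $A$. There is a non-zero $\Delta\in A^\circ$ with $\Delta\mc O(Y)^\circ\subseteq\sum A^\circ b_i$. The zeros of $\Delta$ in $S$ have measure zero. So it suffices to bound $\vol(S')$ for compact open $S'\subseteq S$ on which $\Delta$ does not vanish. For large $l$, the set
\[S_l=S'\cap g^{-1}(\{0,\dots,p^l-1\}^e)\]
has exactly $p^{le}\vol(S')$ elements.

For $y\in S_l$, consider the product of the functions $p^s(g_i-a)$, over $1\leq i\leq e$ and $0\leq a<p^l$ with $a\neq g_i(y)$. It is power-bounded and vanishes on $S_l$ outside the fiber of $y$. Its value at $y$ has valuation at most $e(s+1)p^l$, since $v_p((p^l-1)!)\leq p^l$.

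By compactness, the fibers of $g$ on $S'$ have bounded size and their points are uniformly separated. We can therefore multiply this product by $\Delta$ and by a power-bounded function separating $y$ from the rest of its fiber. This gives $u_y\in\sum A^\circ b_i$ that vanishes on $S_l\setminus\{y\}$ and satisfies
\[v_p(u_y(y))<M:=e(s+1)p^l+c,\]
where the integer $c$ is independent of $l$ and $y$.

On $S_l$, each $u_y$ is congruent modulo $p^M$ to a linear combination of the $NM^e$ functions $\varpi^\alpha b_i$ with all $\alpha_j<M$. So the diagonal matrix $(u_y(y'))$ is congruent modulo $p^M$ to a matrix of rank at most $NM^e$. Any matrix congruent to it is invertible. Hence $p^{le}\vol(S')\leq NM^e$. Letting $l\to\infty$ gives $\vol(S')\leq(e(s+1))^eN$.
\end{proof}

\subsection{Compact intersections are large}

\begin{proposition}\label{prop.large}
Let $X$ be a reduced closed subspace of pure dimension $e$ in a closed ball about $0$ in $E$. Suppose that $0\in X$ and that $Z=X(C)\cap V$ is compact. Then there is $c>0$ such that, for all $j\geq0$, the set $Z$ meets at least $cp^{nj}$ cosets of $p^jB$.
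\end{proposition}

\begin{proof}
\emph{Step 1: reductions.}
Rescale by a power of $p$ so that the given ball is larger than $B$. Then $Z\cap B$ gains no points over an extension of $C$. Indeed, a new point would lie outside some finite cover of the compact set $Z$ by small closed balls. Theorem \ref{thmB}, applied to the complement of this cover in an open ball containing $B$, would give a contradiction.

So we may assume that the residue field of $C$ is uncountable. Replace $X$ and $Z$ by their intersections with $B$. We have
\begin{equation}\tag{$*$}
x_i\in X(C),\ \dist(x_i,V)\to0\quad\Longrightarrow\quad\dist(x_i,Z)\to0,
\end{equation}
because the limit of the $x_i$ in any ultrapower must be a point of $Z$.

There are only countably many balls $z+p^jB$ with $z\in Z$ and $j\geq0$. A linear map $\varpi:B\to\mathbb B^e$ with sufficiently general reduction is therefore finite on every $X\cap(z+p^jB)$, as a map to $\varpi(z)+p^j\mathbb B^e$. Here we use Noether normalization of the reductions, and the fact that a map of affinoids is finite if and only if its reduction is \cite[Theorem 6.3.5/1]{BGR}. All these maps have generic degree at most $N_0$, the generic degree on $X$.

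\emph{Step 2: equations on a tower.}
By \S\ref{sss.W0} and \cite[Proposition II.2.5]{FS}, the map of sheaves $\BC(\mc E)\to E/W_0$ is a pro-\'etale $Q$-torsor. Its quotient by a lattice is \'etale, so has a section near $0$. After multiplying by a power of $p$, we find that the torsor reduces to a lattice over $B$.

Combine the resulting tower with the $p$-power roots of the functions $1+px_1,\dots,1+px_n$. This gives a tower of finite \'etale Galois covers $B_i\to B$, of degrees $m_i$, whose limit $\widetilde B$ is affinoid perfectoid and trivializes the torsor. The functions on the $B_i$ are dense in $\mc O(\widetilde B)$ by \cite[\S4]{Scholze}.

We thus obtain maps $f_i:B_i\to W_0$ that converge uniformly to a map $f:\widetilde B\to W_0$ satisfying
\[x-f(\tilde x)\in V\quad\text{for every $C$-point $\tilde x$ above $x$}.\]
We may assume that $f$ and all $f_i$ vanish at one point above $0$. Put $X_i=X\times_BB_i$.

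\emph{Step 3: a lower bound.}
By $(*)$, choose $\delta\in|C^\times|$ so that every $x\in X(C)$ with $\dist(x,V)\leq\delta$ lies in $Z+pB$. Let $D_\delta\subseteq W_0$ be the ball of radius $\delta$. Choose $i_0$ with $|f_i-f|\leq\delta$ for all $i\geq i_0$.

The locus $|f_i|\leq\delta$ in $X_i$ lies over finitely many cosets of $pB$. Let $Y_i$ be its open and closed part over $pB$. It is non-empty and is the preimage of $Y_{i_0}$. Consider the homotopy
\[H=\bigl(f_{i_0}+t(f_i-f_{i_0}),\,t\bigr):Y_i\times\mathbb B^1\to D_\delta\times\mathbb B^1.\]
The map $(x,H)$ to $B\times D_\delta\times\mathbb B^1$ is finite, and $x$ has zero reduction on $Y_i$. By the criterion of Step 1, $H$ is finite.

The source of $H$ is reduced of pure dimension $e+1$. Its ring of functions is therefore torsion-free over the target, and so is free at the generic points of $t=0$ and $t=1$. Thus $f_i$ and $f_{i_0}$ have the same generic degree on $Y_i$. This degree is at least $m_i/m_{i_0}$.

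Let $\nu_i(\lambda)$ count the points of $X_i$ above $\lambda\in Q$ at which $f_i$ is \'etale. Since $Q$ spans $W_0$, a proper Zariski closed subset of $D_\delta$ meets $Q$ in measure zero. Hence
\[\int_Q\nu_i\geq\vol(Q\cap D_\delta)\,m_i/m_{i_0}.\]

\emph{Step 4: an upper bound.}
Fix $j$, and let $N(j+1)$ be the number of cosets of $p^{j+1}B$ that meet $Z$. Take $i$ large in terms of $j$. By $(*)$, every point of $X_i$ at which $f_i\in Q$ lies over $Z+p^{j+1}B$.

For $z\in Z$, let $Y$ be the part of $X_i$ over $z+p^jB$. It is finite over $\varpi(z)+p^j\mathbb B^e$, of generic degree at most $N_0m_i$. Since $p^jB\subseteq V+p^jD$, the map $f$ takes values in $Q+p^jD$ above this ball. For large $i$, so does $f_i$.

Thus $Y$ is a finite disjoint union of affinoids $Y_\lambda$, indexed by classes $\lambda\in Q/p^j\Lambda$, with $f_i(Y_\lambda)\subseteq\lambda+p^jD$. Their degrees $N_\lambda$ sum to at most $N_0m_i$. Apply Lemma \ref{lem.bezout} to $p^{-j}(f_i-\lambda)$ on $Y_\lambda$, using $\vol(p^j\Lambda)=p^{-nj}$. The points of $Y_\lambda$ over $z+p^{j+1}B$ contribute at most $\kappa N_\lambda p^{-nj}$ to $\int_Q\nu_i$. Summing over $\lambda$ and over the cosets gives
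\[\int_Q\nu_i\leq N(j+1)\,\kappa N_0m_i\,p^{-nj}.\]
Comparing with Step 3 and cancelling $m_i$ proves the proposition.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose $X$ is smooth and transverse at $z\in Z$. Then $H^1(\mc E_{T_zX})=0$, and \S\ref{sss.normal} shows that $Z$ is a submanifold near $z$ with tangent space $\BC(\mc E_{T_zX})$. Such points form an open subset of $Z$, and (1)--(3) hold there.

Now let $\Sigma\subseteq Z$ be any non-empty open set. By Proposition \ref{prop.deflate}(2), we may shrink it to a submanifold. Shrink it further to the open set where the sheaf $\mc F_z$ generated by $T_z\Sigma$ has maximal rank. Proposition \ref{prop.tangent} then gives (1). The iterated singular loci of $X$ form a finite chain of closed subsets. So we may also assume that $\Sigma$ lies in the smooth locus $X'$ of one member of this chain. Let $Z^\circ$ be the union of all the sets $\Sigma$ obtained in this way, together with the transverse points. It is open and dense.

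Fix $z\in\Sigma$, and translate so that $z=0$. Put $c=\codim_0X$ and $(a,b)=(\deg\mc F_0,\rk\mc F_0)$, so that $b\leq n$. We claim that
\[(a,b)\geq(d-c,n)\]
in the lexicographic order. Suppose not. Choose $\pi$ for $T_0\Sigma$ as in Lemma \ref{lem.dim}(1), and put $X_1=X\cap\ker\pi$. Then $\dim_0X_1\geq n-c-a\geq e$, and $X_1\cap V$ is a $b$-dimensional manifold near $0$. If $b=n$, then $a<d-c$, so $\dim_0X_1>e$. In that case, intersect $X_1$ with a hyperplane that does not contain the tangent space of this manifold.

In both cases we obtain a germ of dimension at least $e$ whose intersection with $V$ lies in a manifold of dimension less than $n$. Take a reduced subgerm of pure dimension $e$, represented in a small closed ball. Its intersection with $V$ is compact and meets only $O(p^{(n-1)j})$ cosets of $p^jB$. This contradicts Proposition \ref{prop.large}. The claim proves (2), and shows that equality in (2) forces $b=n$.

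Suppose $b=n$, and put $W=T_0X'$. Then $\mc F_0\subseteq\mc E_W$ has full rank, so $H^1(\mc E_W)=0$ and $X'$ is transverse at $0$. Since $X'\cap V=Z$ near $0$, it follows that $\mc F_0=\mc E_W$. Hence $a=d-\codim_0X'$, and (2) gives $\codim_0X'\leq c$. The singular locus of $X$ has codimension greater than $c$ at $0$. So $X'$ is the smooth locus of $X$ itself. This proves (3).

Finally, let $C=\mathbb C_p$, so that $Z$ is second countable. Consider the open subsets of $Z$ that can be covered by countably many submanifolds contained in $Z$. Their union $O$ has the same property. If $O\neq Z$, then Proposition \ref{prop.deflate}(2), applied locally to $Z\setminus O$, produces a larger such open set. Hence $O=Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
In (1), the manifold $Z^\circ$ is locally compact, hence finite-dimensional. So $\deg\mc F_z=0=d-\codim_zX$, and Theorem \ref{thmA}(3) applies.

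For (2), let $Z_L$ be the zero set over an extension $L$. If $\deg\mc F_z>0$ at a point of $Z_L^\circ$, then $\mc F_z=\mc E$ by stability. In that case $F$ would vanish on an open subset of $V_L$. This is impossible, because $V_L$ spans $E_L$ and $F\neq0$. So Theorem \ref{thmA} shows that $Z_L^\circ$ is a manifold of dimension $n$.

By Lemma \ref{lem.rigid}, $Z_L^\circ$ consists of $C$-points. It is dense and $V$ is closed in $V_L$, so $Z_L=Z_C$. Taking $L$ to be an ultrapower of $C$ over $\mathbb N$ shows that every sequence in $Z_C$ has a convergent subsequence. Thus $Z_C$ is a non-empty compact ultrametric space without isolated points. Such a space is homeomorphic to $\Zp^n$.
\end{proof}

\end{document}
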